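# On Newton interpolation of non-symmetric polynomials. Macdonald polynomials with unequal parameters

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Brief introduction
2. General interpolation problem
3. Examples of grids
4. Statement of the theorems
5. A summation formula
6. Proof of the Main Theorem
7. Proof of the characterization theorem

A. Appendix. Examples of the polynomials

## 1. Brief introduction

This paper constructs a deformation of the non-symmetric Macdonald polynomials in which every variable $x_i$ has its own parameter $t_i$. The new polynomials are biorthogonal with respect to the $q$-Dyson weight
$$
\prod_{1\le i<j\le n}(x_i/x_j;q)_{a_i}\,(qx_j/x_i;q)_{a_j},\qquad t_i=q^{a_i}, \tag{1.1}
$$
with arbitrary exponents $a_1,\dots,a_n$, and all their norms are explicit products. The norm formula contains two classical theorems:

1. for the polynomial $1$, it is Andrews' $q$-Dyson conjecture, proved by Zeilberger and Bressoud [ZB];
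2. for $a_1=\dots=a_n$, it is the Macdonald–Cherednik norm formula for $GL_n$ [M, Ch].

The polynomials come from Newton interpolation. Okounkov [Ok] classified the grids on which symmetric Newton polynomials have *extra vanishing*, that is, more zeros than their definition prescribes. He suggested that the non-symmetric polynomials of Knop [Kn] and Sahi [S] might be characterized in the same way. He also asked about other families with similar extra properties, and observed that a new exactly solvable case would need formulas of a new kind.

We obtain two answers. Knop's extra vanishing compares two compositions in $n$ places. If all $n$ comparisons are required, then for $n\ge4$ the only grids with genuinely interacting coordinates are the Knop–Sahi grid and its classical limit. If we keep only the first and the last place where the compositions differ, a family with $n$ independent parameters $t_1,\dots,t_n$ appears. The highest degree terms of its Newton polynomials are the polynomials announced above.

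The study of orthogonality for the weight (1.1) goes back to Kadell [Ka]. He conjectured a relation between monomials and certain one-row functions, which was proved by Károlyi, Lascoux and Warnaar [KLW]. Further vanishing theorems and evaluations are in [Ca, Z, HJZ]. These works pair monomials with one-row functions and their products. As far as I know, neither a complete biorthogonal system with product norms nor the norms in the Gram–Schmidt process have been found for unequal exponents.

Our main tool is the coefficient formula of Lasoń [L] and Karasev–Petrov [KP]. Károlyi and Nagy [KN] used it to reduce the $q$-Dyson constant term to a single term of a sum, and Proposition 5.1 for $m=0$ is their argument. Pairs of interpolation polynomials with complementary zeros in a box were used by Rains [R1, R2]. The reductions in Section 7 follow [Ok, Section 5].

The theorems are stated in Section 4. The proofs are self-contained, except that the known vanishing theorem for the Knop–Sahi grid is quoted from [Kn]. The characterization fails for $n=2$, and I do not decide it for $n=3$. The Main Theorem holds for all $n$.

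## 2. General interpolation problem

We interpolate polynomials in $x_1,\dots,x_n$ over a field $\Bbbk$. The knots are indexed by compositions $\lambda\in\mathbb Z_{\ge0}^n$. We write $|\lambda|=\sum\lambda_i$ and $m^n=(m,\dots,m)$, and $e_i$ for the $i$-th unit vector. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

It is convenient to view $\lambda$ as a configuration of $n$ particles, in which particle $i$ occupies the *slot* $n\lambda_i+i$. Thus the slot $u$ is reserved for the particle congruent to $u$ modulo $n$. Let $B_i(\lambda)$ be the set of particles *below* $i$, that is, in smaller slots:
$$
B_i(\lambda)=\{j:\ \lambda_j<\lambda_i,\ \text{ or }\ \lambda_j=\lambda_i\text{ and }j<i\}.
$$

**Definition 2.1.** A *grid* assigns an element $[u,B]\in\Bbbk$ to each pair of the form $(u,B)=(n\lambda_i+i,\,B_i(\lambda))$. Its *knots* are the points $\widehat\lambda\in\Bbbk^n$ with coordinates
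$$
\widehat\lambda_i=[\,n\lambda_i+i,\ B_i(\lambda)\,].
$$
Let $\widehat\lambda_i(k)$ be the value this coordinate takes when $\lambda_i$ is replaced by $k$. The grid is *non-degenerate* if $\widehat\lambda_i(k)\ne\widehat\lambda_i(l)$ for all $\lambda$, all $i$ and all $k\ne l$.

We need three orders on $\mathbb Z^n$. Given $\lambda\ne\mu$, consider the slots occupied in exactly one of them, and write

- $\lambda<_+\mu$ if the highest such slot is occupied in $\mu$;
- $\lambda<_-\mu$ if the lowest such slot is occupied in $\mu$.

These are lexicographic total orders. In either of them, $\mu$ has finitely many predecessors $\lambda$ with $|\lambda|=|\mu|$.

Finally, write $\mu\subset\lambda$ if, for every $r$, the $r$-th lowest slot of $\mu$ is at most the $r$-th lowest slot of $\lambda$. Up to reversing the order of the variables, this is Knop's order [Kn]. For $\mu\ne\lambda$,
$$
\mu\subset\lambda\quad\Longrightarrow\quad|\mu|<|\lambda|,\qquad\mu<_+\lambda,\qquad\lambda<_-\mu. \tag{2.1}
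$$

**Proposition 2.2.** *On a non-degenerate grid, a polynomial of degree $\le d$ can take arbitrary values at the knots $\widehat\lambda$ with $|\lambda|\le d$, and is determined by these values. For each $\mu$ there is a unique polynomial $P_\mu$ of degree $|\mu|$, with coefficient $1$ at $x^\mu$, such that*
$$
P_\mu(\widehat\lambda)=0\qquad\text{for }|\lambda|\le|\mu|,\ \lambda\ne\mu.
$$
*It satisfies*
$$
P_\mu(\widehat\mu)=\prod_{i}\prod_{0\le k<\mu_i}\big(\widehat\mu_i-\widehat\mu_i(k)\big), \tag{2.2}
$$
$$
P_\mu(\widehat\lambda)=0\qquad\text{whenever }\mu<_-\lambda. \tag{2.3}
$$
*Its homogeneous component of highest degree has the form*
$$
E_\mu=x^\mu+\sum_{\nu<_-\mu}c_{\mu\nu}x^\nu. \tag{2.4}
$$

*Proof.* Put
$$
M_\mu=\prod_i\prod_{0\le k<\mu_i}\big(x_i-\widehat\mu_i(k)\big).
$$
This is $x^\mu$ plus terms of lower degree. Hence the $M_\nu$ with $|\nu|\le d$ form a basis of the polynomials of degree $\le d$.

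Suppose $\mu<_-\lambda$, and let $nk+i$ be the lowest slot in which the two differ. Then $\lambda_i=k<\mu_i$, and the same particles lie below this slot in $\lambda$ and in $\mu$. Therefore $\widehat\lambda_i=\widehat\mu_i(k)$ and $M_\mu(\widehat\lambda)=0$.

So the matrix $\big(M_\nu(\widehat\lambda)\big)$ is triangular. Its diagonal entries are the non-zero products in (2.2). This proves the first assertion, and gives
$$
P_\mu=M_\mu+\sum_{\nu<_-\mu,\ |\nu|\le|\mu|}c_{\mu\nu}M_\nu .
$$
The remaining assertions follow from this formula. ∎

**Remark 2.3.** The coefficients of $P_\mu$ lie in the ring generated by the values of the grid and the inverses of the products (2.2). Thus a vanishing statement proved for generic parameters persists under every non-degenerate specialization.

**Definition 2.4.** A non-degenerate grid is *perfect* if $P_\mu(\widehat\lambda)=0$ unless $\mu\subset\lambda$. It is *strict* if $[u,B\cup\{j\}]\ne[u,B]$ whenever $j\notin B$ and both sides are defined.

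## 3. Examples of grids

### 3.1 Products

Suppose $[u,B]$ does not depend on $B$. Then $P_\mu$ is a product of one-variable Newton polynomials, and the grid is perfect. More generally, divide the particles into groups and choose a perfect grid for each group. The resulting grid is perfect, since its Newton polynomials are the products of those of the groups. Strictness excludes such examples.

### 3.2 The Knop–Sahi grids

These are
$$
[nk+i,B]=q^k\,t^{|B|}\qquad\text{and}\qquad[nk+i,B]=k+\theta\,|B|. \tag{3.1}
$$
Up to reversing and rescaling the variables, the first is the grid of [Kn, S], and the second is its classical limit.

Knop's extra vanishing theorem [Kn] says that these grids are perfect. By Remark 2.3 this holds whenever they are non-degenerate. On the first grid, $E_\mu$ is the non-symmetric Macdonald polynomial [Kn, S].

### 3.3 The Dyson grid

Let $q,t_1,\dots,t_n$ be indeterminates. We call
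$$
[nk+i,B]=q^k\prod_{j\in B}t_j \tag{3.2}
$$
the *Dyson grid*. It is non-degenerate and strict. When $t_j=q^{a_j}$, the exponent of $\widehat\lambda_i$ is the left end of the $i$-th of $n$ non-overlapping rods of lengths $a_1,\dots,a_n$.

On this grid,
$$
P_{\mu+1^n}(x)=q^{|\mu|}P_\mu(x/q)\prod_i(x_i-1).
$$
Indeed, if $\lambda$ has a zero part, then its lowest particle has coordinate $1$. Otherwise $\widehat\lambda$ is $q$ times the knot of $\lambda-1^n$. So the right-hand side has the defining properties of $P_{\mu+1^n}$.

Consequently $E_{\mu+1^n}=x_1\cdots x_nE_\mu$. We use this relation to define Laurent polynomials
$$
E_\mu(x_1,\dots,x_n;\,q,t_1,\dots,t_n),\qquad\mu\in\mathbb Z^n .
$$

The second family is obtained by a reflection. For $\nu^*=(-\nu_n,\dots,-\nu_1)$, put
$$
F_\nu(x)=t_1^{\nu_1}\cdots t_n^{\nu_n}\;E_{\nu^*}\big(t_nx_n,\dots,t_1x_1;\ q^{-1},t_n^{-1},\dots,t_1^{-1}\big). \tag{3.3}
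$$
The map $\nu\mapsto\nu^*$ reflects the slots by $u\mapsto n+1-u$, so it interchanges $<_+$ and $<_-$. By (2.4),
$$
F_\nu=x^{-\nu}+\sum_{\kappa<_+\nu}c'_{\nu\kappa}x^{-\kappa}. \tag{3.4}
$$

## 4. Statement of the theorems

Write $(z)_\infty=\prod_{s\ge0}(1-q^sz)$, and consider the weight
$$
\Delta=\prod_{i<j}\frac{(x_i/x_j)_\infty\,(qx_j/x_i)_\infty}{(t_ix_i/x_j)_\infty\,(qt_jx_j/x_i)_\infty}.
$$
It is a power series in $q,t_1,\dots,t_n$ whose coefficients are Laurent polynomials in $x$. For $t_i=q^{a_i}$ it becomes (1.1). We denote by $\operatorname{CT}$ the constant term in $x$, and work over the fraction field of $\mathbb Q[[q,t_1,\dots,t_n]]$.

Let $\mu\in\mathbb Z^n$. For each pair of particles with $i$ below $j$, set
$$
\zeta_{ij}=q^{\,\mu_j-\mu_i+\chi(i<j)}\prod_{l\text{ between }i\text{ and }j}t_l ,
$$
where "between" refers to the slots of $\mu$. The exponent of $q$ is positive. Define
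$$
N_\mu=\prod_{i\text{ below }j}\frac{(\zeta_{ij}t_i)_\infty\,(\zeta_{ij}t_j)_\infty}{(\zeta_{ij})_\infty\,(\zeta_{ij}t_it_j)_\infty}. \tag{4.1}
$$

**Main Theorem.** *For all $n$ and all $\mu,\nu\in\mathbb Z^n$,*
$$
\operatorname{CT}\big[E_\mu F_\nu\,\Delta\big]=\delta_{\mu\nu}\,N_\mu. \tag{4.2}
$$

By Remark 2.3, the only denominators in $E_\mu$ and $F_\nu$ are monomials and factors $1-q^k\prod_{j\in S}t_j$ with $k\ge1$. So we may put $t_i=q^{a_i}$ with positive integers $a_i$. Then
$$
N_\mu=\prod_{i\text{ below }j}\frac{(\zeta_{ij}q^{a_i};q)_{a_j}}{(\zeta_{ij};q)_{a_j}}. \tag{4.3}
$$
For $\mu=0$ this telescopes to $(q;q)_{a_1+\dots+a_n}/\prod_i(q;q)_{a_i}$, which is the $q$-Dyson theorem. For $t_1=\dots=t_n$, (4.2) is the orthogonality relation of the non-symmetric Macdonald polynomials.

The following consequence does not mention interpolation.

**Corollary 4.1.** *Order the Laurent monomials of a fixed degree by $<_+$ or by $<_-$. For every finite initial segment $\mathcal L$ of exponents,*
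$$
\det\Big(\operatorname{CT}\big[x^{\mu-\nu}\Delta\big]\Big)_{\mu,\nu\in\mathcal L}=\prod_{\mu\in\mathcal L}N_\mu. \tag{4.4}
$$
*Hence, in either order, the two-sided Gram–Schmidt process for the form $\operatorname{CT}[f(x)g(x^{-1})\Delta]$ can be carried out, and the norm of the $\mu$-th pair of monic polynomials is $N_\mu$.*

The next theorem explains how much of the implication (2.1) is visible on the Dyson grid.

**Theorem 4.2.** *On the Dyson grid, $P_\mu(\widehat\lambda)=0$ unless either $\lambda=\mu$, or both $\mu<_+\lambda$ and $\lambda<_-\mu$.*

In other words, list the slots of $\lambda$ and of $\mu$ in increasing order. For a non-zero value, $\lambda$ must be the larger one at the first place where the lists differ, and also at the last. Perfectness requires this at every place where they differ, and that condition is rigid.

**Characterization Theorem.** *Let $n\ge4$. A non-degenerate strict grid over any field is perfect if and only if an invertible affine change of each variable transforms it into one of the grids* (3.1).

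**Remark 4.3.** For $n=2$, Theorem 4.2 says that the Dyson grid is perfect for independent $t_1,t_2$. So the Characterization Theorem fails in two variables. For $n\ge3$ and independent $t_i$, the Dyson grid is not perfect, by Lemma 7.2.

## 5. A summation formula

Fix $m\ge0$, and let $\square=\{0,\dots,m\}^n$. On the Dyson grid, put
$$
w_\lambda=\frac{N_\lambda}{\displaystyle\prod_i\ \prod_{0\le k\le m,\ k\ne\lambda_i}\big(\widehat\lambda_i-\widehat\lambda_i(k)\big)},\qquad\lambda\in\square. \tag{5.1}
$$

**Proposition 5.1.** *If $f$ is a polynomial of degree at most $nm$, then*
$$
\sum_{\lambda\in\square}w_\lambda\,f(\widehat\lambda)=\operatorname{CT}\Big[\frac{f\,\Delta}{(x_1\cdots x_n)^m}\Big]. \tag{5.2}
$$
*In particular, the sum is zero if $\deg f<nm$.*

*Proof.* We may assume that $f$ is a monomial. After clearing denominators, (5.2) is an identity in $\mathbb Q[[q,t_1,\dots,t_n]]$.

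A series in this ring is zero if it vanishes under all substitutions $t_i=q^{a_i}$ with integers $a_i\ge1$. For a single $t$, look at the lowest power of $t$ that occurs and take $a$ large. In general, apply this to one variable at a time. So we assume $t_i=q^{a_i}$, and put
$$
A=\sum_ia_i,\qquad M_i=m+A-a_i .
$$

*Step 1. The coefficient formula.* If $\Phi$ is a polynomial of degree at most $\sum M_i$, then its coefficient at $x_1^{M_1}\cdots x_n^{M_n}$ equals
$$
\sum_{0\le\alpha_i\le M_i}\ \frac{\Phi(q^{\alpha_1},\dots,q^{\alpha_n})}{\prod_i\prod_{0\le\beta\le M_i,\ \beta\ne\alpha_i}(q^{\alpha_i}-q^\beta)}. \tag{5.3}
$$
This is the formula of [L, KP]. For a monomial $\Phi$, the sum is a product of divided differences of orders $M_i$. It equals $1$ for $\prod x_i^{M_i}$. It equals $0$ for any other monomial of degree at most $\sum M_i$, since some exponent is then smaller than $M_i$.

Apply (5.3) to $\Phi=fD$, where
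$$
D=\Delta\prod_ix_i^{A-a_i}=\prod_{i\ne j}\ \prod_{s=0}^{a_j-1}\big(x_i-q^{\,s+\chi(i<j)}x_j\big).
$$
We have $\deg D=(n-1)A$, so the degree condition holds. The coefficient in question is the right-hand side of (5.2).

*Step 2. Only the knots contribute.* Suppose $D(q^\alpha)\ne0$. Then the $\alpha_i$ are distinct, and
$$
\alpha_i>\alpha_j\quad\Longrightarrow\quad\alpha_i\ge\alpha_j+a_j+\chi(i<j).
$$
Put $\lambda_i=\alpha_i-\sum_{j:\,\alpha_j<\alpha_i}a_j$. If $\alpha_j<\alpha_i$ are consecutive among the $\alpha$'s, then $\lambda_i\ge\lambda_j+\chi(i<j)$. This says that $j$ is below $i$ in $\lambda$. So the particles of $\lambda$ are ordered as the $\alpha$'s are.

The lowest particle has $\lambda_i=\alpha_i\ge0$, and the highest has $\lambda_i=\alpha_i-(A-a_i)\le m$. Hence $\lambda\in\square$ and $q^\alpha=\widehat\lambda$. Conversely, different $\lambda\in\square$ give different points $\alpha$ in the range of summation.

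*Step 3. The weight of a knot.* Fix $\lambda\in\square$ and $i$, and write $\widehat\lambda=q^\alpha$. Lay out the following in a row, in the order of their slots:

- one cell for each slot $nk+i$ with $0\le k\le m$;
- a block of $a_j$ cells for each slot $n\lambda_j+j$ with $j\ne i$.

There are $M_i+1$ cells, which we number from $0$ to $M_i$. The cell of the slot $nk+i$ receives the number $\beta$ for which $q^\beta=\widehat\lambda_i(k)$.

The block of $j$ is preceded by $\lambda_j+\chi(i<j)$ single cells and by the blocks of the particles below $j$ other than $i$. So it starts at the number
$$
\gamma_{ij}=\alpha_j+\chi(i<j)-a_i\,\chi(i\text{ below }j).
$$
It follows that the denominator in (5.3) is the denominator in (5.1) multiplied by
$$
\prod_{i\ne j}\ \prod_{s=0}^{a_j-1}\big(q^{\alpha_i}-q^{\gamma_{ij}+s}\big).
$$

Divide $D(q^\alpha)$ by this product. If $j$ is below $i$, the factors indexed by $(i,j)$ cancel. If $i$ is below $j$, then $q^{\gamma_{ij}-\alpha_i}=\zeta_{ij}$, and their quotient is
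$$
\frac{(\zeta_{ij}q^{a_i};q)_{a_j}}{(\zeta_{ij};q)_{a_j}}.
$$
By (4.3) these quotients multiply to $N_\lambda$. Thus the term of (5.3) at $\widehat\lambda$ is $w_\lambda f(\widehat\lambda)$. ∎

## 6. Proof of the Main Theorem

The set of knots in $\square$ can be read from either end. Put $T=t_1\cdots t_n$, and introduce the variables
$$
y_{n+1-i}=\frac{t_ix_i}{q^mT}.
$$
At $x=\widehat\lambda$ we have
$$
y_{n+1-i}=q^{-(m-\lambda_i)}\prod_{j\text{ above }i}t_j^{-1}.
$$
This is the knot of $m^n+\lambda^*$ on the Dyson grid with parameters $q^{-1},t_n^{-1},\dots,t_1^{-1}$.

For $\nu\in\square$, take the Newton polynomial of $m^n+\nu^*$ on that grid and write it in the variables $x$. Normalize it to have coefficient $1$ at $x^{m^n-\nu}$, and call the result $Q_\nu$. Proposition 2.2 and (3.3) translate into the following statements, where $\lambda\in\square$.

1. $Q_\nu$ has degree $nm-|\nu|$, and its highest component is $(x_1\cdots x_n)^mF_\nu$.
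2. $Q_\nu(\widehat\lambda)=0$ if $|\lambda|\ge|\nu|$ and $\lambda\ne\nu$.
3. $Q_\nu(\widehat\lambda)=0$ if $\nu<_+\lambda$.
4. $Q_\nu(\widehat\nu)=\prod_i\prod_{\nu_i<k\le m}\big(\widehat\nu_i-\widehat\nu_i(k)\big)$.

**Proposition 6.1.** *For every composition $\mu$ and every $\nu\in\square$,*
$$
\sum_{\lambda\in\square}w_\lambda\,P_\mu(\widehat\lambda)\,Q_\nu(\widehat\lambda)=\delta_{\mu\nu}N_\nu. \tag{6.1}
$$

*Proof.* If $|\mu|<|\nu|$, then $\deg P_\mu Q_\nu<nm$, and the sum vanishes by Proposition 5.1.

Suppose $|\mu|\ge|\nu|$. A non-zero term requires $\lambda=\mu$ or $|\lambda|>|\mu|$. It also requires $\lambda=\nu$ or $|\lambda|<|\nu|$. Hence $\lambda=\mu=\nu$. By (2.2) and statement 4, the product $P_\nu(\widehat\nu)Q_\nu(\widehat\nu)$ is exactly the denominator in (5.1). So the only term equals $N_\nu$. ∎

This also solves the interpolation problem. The coefficient of $P_\nu$ in the Newton expansion of any polynomial $f$ is
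$$
N_\nu^{-1}\sum_{\lambda\in\square}w_\lambda\,Q_\nu(\widehat\lambda)\,f(\widehat\lambda).
$$

*Proof of the Main Theorem.* If $|\mu|\ne|\nu|$, the constant term vanishes by homogeneity. Suppose $|\mu|=|\nu|$.

Both sides of (4.2) are unchanged when $1^n$ is added to $\mu$ and to $\nu$. So we may assume that $\mu,\nu\in\square$ for some $m$. The polynomial $P_\mu Q_\nu$ has degree $nm$, and its highest component is $(x_1\cdots x_n)^mE_\mu F_\nu$. By Proposition 5.1, the left-hand side of (6.1) is $\operatorname{CT}[E_\mu F_\nu\Delta]$. ∎

*Proof of Corollary 4.1.* Inverting (2.4) and (3.4), we get finite expansions
$$
x^\mu=\sum_\kappa U_{\mu\kappa}E_\kappa,\qquad x^{-\nu}=\sum_\kappa V_{\nu\kappa}F_\kappa ,
$$
where $U$ is unitriangular for $<_-$ and $V$ is unitriangular for $<_+$. By the Main Theorem,
$$
\operatorname{CT}\big[x^{\mu-\nu}\Delta\big]=\sum_\kappa U_{\mu\kappa}\,N_\kappa\,V_{\nu\kappa}.
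$$

Let $\mu,\nu\in\mathcal L$. Since $\mathcal L$ is an initial segment for one of the two orders, only $\kappa\in\mathcal L$ contribute to the sum. Every principal minor of a unitriangular matrix equals $1$, whichever order makes it triangular. This gives (4.4). The Gram–Schmidt norms are the ratios of consecutive determinants. ∎

*Proof of Theorem 4.2.* In view of (2.3), it remains to show that $P_\mu(\widehat\nu)=0$ for $\nu<_+\mu$. We use induction on $|\nu|$. For $|\nu|\le|\mu|$ this is the definition of $P_\mu$.

For $|\nu|>|\mu|$, choose $m$ with $\nu\in\square$ and consider (6.1). By statements 2 and 3, a term with $\lambda\ne\nu$ can be non-zero only if $|\lambda|<|\nu|$ and $\lambda<_+\nu<_+\mu$. Such terms vanish by induction. Since $w_\nu Q_\nu(\widehat\nu)\ne0$, we conclude that $P_\mu(\widehat\nu)=0$. ∎

## 7. Proof of the characterization theorem

The grids (3.1) are perfect by Section 3.2, and affine changes of the individual variables preserve perfectness. For the converse, fix a strict perfect grid with $n\ge4$.

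### 7.1 Reductions

Let $v$ be a slot, let $C$ be a set of particles each of which has a slot below $v$, and let $I$ be a set of particles disjoint from $C$. Keep only the slots $u\ge v$ that belong to particles of $I$, and give them the values
$$
[u,\,C\cup B],\qquad B\subset I .
$$
After renumbering the slots and the particles in order, this is a grid on $|I|$ particles. We call it a *subgrid*. It is non-degenerate and strict.

**Proposition 7.1.** *Every subgrid of a perfect grid is perfect.*

*Proof.* A subgrid is obtained by repeating the three operations below. Put $b=[1,\varnothing]$.

(a) *Leaving the lowest slot empty.* For $\mu_1\ge1$, the polynomial $P_\mu$ is $x_1-b$ times the corresponding Newton polynomial of the new grid, because this product has the defining properties. The factor $x_1-b$ is non-zero at every knot with $\lambda_1\ge1$. So extra vanishing is inherited.

(b) *Fixing particle $1$ in the lowest slot.* The new Newton polynomials are the restrictions to $x_1=b$ of the $P_\mu$ with $\mu_1=0$. Again extra vanishing is inherited.

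(c) *Removing a particle $j$.* Given a configuration $\mu'$ of the other particles, form $\mu$ by placing $j$ above all of them. Let $g$ be the coefficient of $x_j^{\mu_j}$ in $P_\mu$. It has degree $|\mu'|$ and coefficient $1$ at $x^{\mu'}$.

Suppose $\mu'\not\subset\lambda'$. If $\lambda$ is obtained by placing $j$ in any slot above $\lambda'$, then $\mu\not\subset\lambda$. Thus $P_\mu(\widehat{\lambda'},x_j)$ vanishes for infinitely many values of $x_j$, and so $g(\widehat{\lambda'})=0$. By (2.1), $g$ is the Newton polynomial of $\mu'$, and it has extra vanishing. ∎

**Lemma 7.2.** *In a strict perfect grid, $[u,B]$ depends only on $u$ and $|B|$.*

*Proof.* We first show that a strict perfect grid on $p\ge3$ particles satisfies
$$
[p,\{2,3,\dots,p-1\}]=[p,\{1,3,\dots,p-1\}]. \tag{7.1}
$$
Consider the polynomial
$$
g=\big(x_2-[2,\{1\}]\big)\big(x_p-[p,\{1,3,\dots,p-1\}]\big).
$$
It vanishes at the knots of $0$ and of $ke_i$ for all $i\ge2$. By operation (b) and Proposition 2.2, it is therefore the restriction to $x_1=b$ of a linear combination of the $P_{e_i+e_j}$ with $2\le i<j$.

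Each of these polynomials vanishes at the knots of $ke_1$, $k\ge1$, because $e_i+e_j\not\subset ke_1$. Hence it vanishes on the line that contains these knots. The line meets the hyperplane $x_1=b$ at a point with
$$
x_2=[2,\varnothing],\qquad x_p=[p,\{2,\dots,p-1\}].
$$
So $g$ vanishes at this point, and strictness gives (7.1).

Now fix a slot $u$. The particles that can lie below it are those of the slots $v$ with $\max(0,u-n)<v<u$. Identify them with these slots. It suffices to show that $[u,B]$ is unchanged when $v\in B$ is replaced by $v+1\notin B$.

This is (7.1) for the subgrid that starts at the slot $v$, with
$$
C=\{w\in B:\ w<v\},\qquad I=\{v,\,v+1,\,u\}\cup\{w\in B:\ w>v+1\}. \qquad ∎
$$

From now on we write $y(u,r)$ for $[u,B]$ with $|B|=r$, and put $u'=u+n$. For a fixed $r$, define
$$
\tau(u)=\frac{y(u,r+2)-y(u,r+1)}{y(u,r+1)-y(u,r)},
$$
$$
f(u)=\frac{y(u',r+2)-y(u,r)}{y(u',r+1)-y(u,r)},\qquad
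g(u)=\frac{y(u',r+2)-y(u,r+1)}{y(u',r+2)-y(u,r)}.
$$
In the instances used below, all the differences are non-zero, by strictness and non-degeneracy.

**Lemma 7.3.** *Let $u_1<u_2<u_3<u_1+n$. Suppose there are $r$ particles, other than those of $u_1,u_2,u_3$, that have slots below $u_1$. Then*
$$
\tau(u_3)=f(u_1)\,g(u_2). \tag{7.2}
$$

*Proof.* Pass to the subgrid on the three particles, starting at $u_1$, with the $r$ other particles fixed below. Its first five slots are $u_1,u_2,u_3,u_1',u_2'$. Write $y_a^s$ for the value in the $a$-th of these slots with $s$ of the three particles below it.

The polynomial $P_{(0,0,1)}=c_0+c_1x_1+c_2x_2+x_3$ vanishes at the knots of $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ and $(1,1,0)$. These knots are
$$
(y_1^0,y_2^1,y_3^2),\qquad(y_4^2,y_2^0,y_3^1),\qquad(y_1^0,y_5^2,y_3^1),\qquad(y_4^1,y_5^2,y_3^0).
$$
Subtracting the third condition from the other three, we get
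$$
c_2(y_5^2-y_2^1)=y_3^2-y_3^1,\qquad
c_1(y_4^2-y_1^0)=c_2(y_5^2-y_2^0),\qquad
c_1(y_4^1-y_1^0)=y_3^1-y_3^0 .
$$
Eliminating $c_1$ and $c_2$ gives (7.2). ∎

### 7.2 The high slots

Fix $0\le r\le n-3$, and let $u>n$. Since $n\ge4$, Lemma 7.3 applies to every triple chosen from $u,u+1,u+2,u+3$. Comparing the four equations, we find
$$
\tau(u+2)=\tau(u+3),\qquad g(u+1)=g(u+2),\qquad f(u)=f(u+1).
$$
Hence $\tau$, $f$ and $g$ are constant for $u>2n$. Denote the value of $\tau$ by $t$, so that $t=fg$.

Put $\delta(u)=y(u,r+1)-y(u,r)$. By the definitions,
$$
y(u',r+1)-y(u,r)=\frac{t\,\delta(u')}{f-1},\qquad
y(u',r+2)-y(u,r)=\frac{\delta(u)}{1-g}.
$$
The ratio of the second expression to the first is $f$. So there are constants $q$ and $\kappa$, common to all particles, such that
$$
\delta(u')=q\,\delta(u),\qquad y(u',r)-y(u,r)=\kappa\,\delta(u). \tag{7.3}
$$
Both are non-zero, by strictness and non-degeneracy. The equation $t=fg$ now reads $t(\kappa+q)=\kappa+q+qt-1$, that is,
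$$
(t-1)\,\kappa=q-1. \tag{7.4}
$$

When $r$ increases by $1$, the quantity $\delta(u)$ is multiplied by $t$. The difference $y(u',r)-y(u,r)$ becomes $(\kappa+q-1)\delta(u)=\kappa t\,\delta(u)$. Thus $q$ and $\kappa$ do not depend on $r$. By (7.4), neither does $t$.

Solving (7.3), we obtain for $k\ge2$ and all $0\le r\le n-1$
$$
y(nk+i,r)=
\begin{cases}
\alpha_i+\beta_i\,q^kt^r,& t\ne1,\\
\alpha_i+\beta_i\,(k+r/\kappa),& t=1,
\end{cases}
\tag{7.5}
$$
with constants $\alpha_i$ and $\beta_i\ne0$.

### 7.3 The low slots

The expression (7.5), extended to all $k\ge0$, satisfies (7.2). So it suffices to show that these equations determine the remaining values.

We use downward induction on $d=u-r\ge1$. All values with $d>2n$ are known. Given $d$ and $r$, put $u=d+r$, and fix below $u$ the particles of the slots $d,\dots,u-1$. In each equation below, all other entries either have larger $d$ or have just been determined.

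1. For $r\le n-4$, the equation for $(u,u+2,u+3)$ determines $f(u)$. This determines $y(u,r)$, since $y(u',r+2)\ne y(u',r+1)$.
2. For $r=n-4$, the equation for $(u,u+1,u+3)$ determines $g(u+1)$, and hence $y(u+1,n-3)$.
3. For $r=n-4$, and then for $r=n-3$, the equation for $(u,u+1,u+2)$ determines $\tau(u+2)$, and hence $y(u+2,r+2)$.

This accounts for all values with the given $d$. Thus (7.5) holds everywhere, and the Characterization Theorem is proved. ∎

## Appendix A. Examples of the polynomials

### A.1 Two variables

For $n=2$ we have $E_{(1,0)}=x_1$ and $F_{(1,0)}=x_1^{-1}$. Next,
$$
E_{(0,1)}=x_2+\frac{1-t_1}{1-qt_2}\,x_1,\qquad
F_{(0,1)}=x_2^{-1}+q\,\frac{1-t_2}{1-qt_1}\,x_1^{-1},
$$
$$
\frac{N_{(0,1)}}{N_{(0,0)}}=\frac{(1-q)(1-qt_1t_2)}{(1-qt_1)(1-qt_2)}.
$$
In this case $\Delta$ depends on the single variable $x_1/x_2$, and it is the weight of Pastro's biorthogonal polynomials on the circle [P].

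### A.2 One-row polynomials

For every $n$,
$$
\sum_{r\ge0}\frac{(qt_n;q)_r}{(q;q)_r}\,E_{re_n}\,z^r
=\frac{(qt_nzx_n)_\infty}{(zx_n)_\infty}\prod_{j<n}\frac{(t_jzx_j)_\infty}{(zx_j)_\infty}. \tag{A.1}
$$

It suffices to prove this for $t_j=q^{a_j}$. Let $A=\sum a_j$, and let $Y$ be the alphabet of the $A+1$ letters $q^sx_j$ with $0\le s<a_j+\chi(j=n)$. Consider the coefficient of $z^{-1}$ in the expansion at $z=\infty$ of
$$
\frac{\prod_{\beta=0}^{A+r-1}(z-q^\beta)}{\prod_{y\in Y}(z-y)}.
$$
It is a polynomial in $x$ of degree $r$, and its highest component is the complete symmetric function $h_r(Y)$.

At a knot with $|\lambda|\le r$ and $\lambda\ne re_n$, the letters of $Y$ are distinct powers $q^\beta$ with $0\le\beta\le A+r-1$. The fraction is then a polynomial in $z$, so the coefficient vanishes. Therefore it is a multiple of $P_{re_n}$. Comparing the coefficients of $x_n^r$ gives (A.1).

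Thus the one-row members of the family are of the kind studied in [Ka, KLW].
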